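# Multi-spin-flip stable states in the mean-field RFIM at $T=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ distribution of the number of $k$-spin-flip stable states in the mean-field random field Ising model at $T=0$. The result is in closed form, allows $k$ to grow with the number $N$ of spins, and holds uniformly through the spinodal and critical points. The "unstable" branch carries $k$-stable states with positive probability for every fixed $k$. At a spinodal, the number of states has a nontrivial limit law for $k\sim\sqrt N$, which we compute.

## 1. Introduction

Whether a configuration is metastable depends on which moves are allowed. At zero temperature there is thus a hierarchy of $k$-stable states, whose energy is raised by reversing any set of at most $k$ spins [1]. It runs from the one-spin-flip stable states that govern hysteresis [2] to the ground state, and it shows how much of the roughness of an energy landscape survives collective rearrangements.

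For the mean-field random field Ising model (RFIM), Rosinberg, Tarjus and Pérez-Reche [3] obtained the limiting distribution of the number of $1$-stable states on each branch of the magnetization curve, including the intermediate one. For $k=2$ they computed the mean. At the spinodal and critical points, where their distribution degenerates, they found that the mean grows as $N^{1/4}$ and $N^{1/3}$. They left the regime $k\sim\sqrt N$ open. Later work turned to finite connectivity and to soft spins [4].

Here we obtain the whole distribution for arbitrary $k=k(N)$, field and disorder, apart from a narrow range of $k$ around one explicit threshold. To our knowledge, it was not known for any $k\ge2$, nor at the singular points for $k=1$.

We use several earlier ideas. Nair, Shepp and Klass [5] derived geometric laws for the crossings of an empirical distribution function by Poisson approximation and renewal arguments. Sample-to-sample fluctuations are known to dominate at the critical point of the model [6]. Our key quantity $g_k(\lambda)$ is a persistence probability of an integrated random walk, a subject initiated by Sinai [7]. Vysotsky found its limit as $k\to\infty$ [8] and proved that it decays as $k^{-1/4}$ at zero drift [9]. The continuum analogue is the randomly accelerated particle [10]. We need $g_k$ at every finite $k$ and every drift, and we compute it exactly.

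## 2. The $T=0$ mean-field RFIM as a one-dimensional landscape

The Hamiltonian is
$$\mathcal H=-\frac J{2N}\sum_{i\ne j}s_is_j-\sum_i(h_i+H)s_i, \tag{1}$$
where $s_i=\pm1$, $J>0$, and the $h_i$ are independent with a centered Gaussian density $\mathcal P$ of standard deviation $\Delta$. The equation of state and its stability parameter are
$$m=\operatorname{erf}\Big(\frac{H+Jm}{\Delta\sqrt2}\Big),\qquad \lambda=2J\mathcal P(H+Jm). \tag{2}$$
For $\Delta<\Delta_c=J\sqrt{2/\pi}$, put
$$v_s=\sqrt{2\ln(\Delta_c/\Delta)},\qquad m_s=\operatorname{erf}(v_s/\sqrt2),\qquad H_s=Jm_s-\Delta v_s .$$
There are three solutions when $|H|<H_s$, with $\lambda>1$ on the intermediate branch and $\lambda<1$ on the other two. The spinodal points are $(H,m)=\pm(H_s,-m_s)$. For $\Delta\ge\Delta_c$ we set $m_s=0$.

The solutions are the stationary points of the energy per spin $e(m)$, where
$$e'(m)=\Delta\sqrt2\operatorname{erf}^{-1}(m)-Jm-H. \tag{3}$$
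When $e$ has two minima, let $m_a$ be the one of higher energy, and let $m^\dagger$ be the first point across the barrier with $e(m^\dagger)=e(m_a)$. We call $R(H)=N|m^\dagger-m_a|/2$ the *escape distance*. When there is one minimum, $R=\infty$.

In a given sample, introduce the thresholds $t_i=N/2-N(h_i+H)/2J$ and order them as $t_{(1)}<\dots<t_{(N)}$. If $A$ is the set of up spins,
$$\mathcal H=\text{const}+\frac{4J}N\Big(\sum_{i\in A}t_i-\frac{|A|^2}2\Big). \tag{4}$$
At fixed $|A|=P$ the bracket is minimized by the $P$ lowest thresholds, and then equals $E(P)=\sum_{i\le P}t_{(i)}-P^2/2$. Every $1$-stable state has this form. Moreover, $k$ flips change $P$ by at most $k$. Hence the $k$-stable states correspond exactly to the *$k$-minima* of $E$, that is, to the integers $P$ such that $E(P')>E(P)$ for $0<|P'-P|\le k$.

Let $Y(t)=\#\{i:t_i\le t\}-t$. Then
$$E(P)-E(P-1)=t_{(P)}-P+\tfrac12, \tag{5}$$
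which is negative exactly when $Y(P-\frac12)>0$. So $E$ is monotone wherever $Y$ keeps its sign, and every $k$-minimum is a zero of $Y$.

If $Y(P)=0$ and $T_1<T_2<\dots$ are the distances from $P$ to the thresholds on its right, then
$$E(P+j)-E(P)=S_j,\qquad S_j:=T_1+\dots+T_j-j^2/2. \tag{6}$$
The same formula gives $E(P-j)-E(P)$ from the thresholds on the left. We call $P$ right-stable (or left-stable) if the event $D_k=\{S_1>0,\dots,S_k>0\}$ holds on that side.

## 3. $k$-spin-flip stable states

Let $g_k(\lambda)$ be the probability of $D_k$ when the $T_i$ form a Poisson process of rate $\lambda$, with $g_0=1$. For $\lambda\neq1$, let $\lambda^*<1$ solve $\lambda^*e^{-\lambda^*}=\lambda e^{-\lambda}$, so that $\lambda^*=\lambda$ when $\lambda<1$. Define
$$\bar q=\frac{g_k(\lambda)^2}{|1-\lambda|},\qquad a=\frac{g_k(\lambda^*)^2}{1-\lambda^*},$$
and
$$P_{k,\lambda}(0)=1-\frac{\bar q}a,\qquad P_{k,\lambda}(q)=\frac{\bar q}{a^2}\Big(1-\frac1a\Big)^{q-1}\quad(q\ge1). \tag{7}$$
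Finally, let $Z$ be a standard normal variable and set
$$\tilde H=H+J\sqrt{\frac{1-m_s^2}N}\;Z. \tag{8}$$
Denote by $(m_j,\lambda_j)$ the one or three solutions of Eq. (2) at the field $\tilde H$, and put $R=R(\tilde H)$. Given $Z$, let $Q_j$ be independent variables with laws $P_{k,\lambda_j}$.

**Theorem.** *Fix $\theta\in(0,1)$ and a compact set $K$ of values of $(\Delta,H)$ with $\Delta>0$. For each $N$, $k\in\{1,\dots,N\}$ and $(\Delta,H)\in K$, the random fields can be coupled with $(Z,Q_j)$ so that the following holds with probability tending to $1$ as $N\to\infty$, uniformly in $k$, $\Delta$ and $H$.*

*(i) Every $k$-stable state has a magnetization within $o(1)$ of some $m_j$.*

*(ii) If $k\le(1-\theta)R$, then for each $j$ exactly $Q_j$ of these states have $m_j$ as the nearest solution.*

*(iii) If $k\ge(1+\theta)R$, the ground state is the only $k$-stable state.*

*For $k=o(N^{3/4})$, case (ii) applies with probability tending to $1$. Moreover, for every $\lambda>0$,*
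$$\sum_{k\ge0}g_k(\lambda)z^k=\frac1{1+W(-w)},\qquad w=Be^{-B+\lambda(1-B)^2/2},\qquad B=-\frac{W(-\lambda e^{-\lambda}z)}{\lambda}, \tag{9}$$
*where $W$ is the principal branch of the Lambert function.*

The first coefficients are
$$g_1=e^{-\lambda/2},\qquad g_2=2e^{-\lambda}-e^{-3\lambda/2},\qquad g_3=\tfrac92e^{-3\lambda/2}-4e^{-2\lambda}+\tfrac12(1-\lambda)e^{-5\lambda/2}.$$
For fixed $k$ and away from the singular points, the shift (8) is immaterial. Then $g_1$ gives back the distribution of Ref. [3], and $g_2$ gives back its mean for $k=2$.

We first derive Eq. (9), then treat Poisson thresholds, and then the actual sample.

### 3.1. The probability $g_k$

For $b\ge0$, let $G_k(b)=\Pr(S_1>0,\dots,S_{k-1}>0,\ S_k>b)$. It is the integral of $\lambda^ke^{-\lambda T_k}$ over the corresponding polyhedron in $\{T_1<\dots<T_k\}$.

Adding $\delta$ to all the $T_i$ raises $S_n$ by $n\delta$ and multiplies the integrand by $e^{-\lambda\delta}$. Almost every point of the polyhedron is obtained uniquely in this way from one of the facets $S_n=0$ ($n<k$) or $S_k=b$. Integrating over $\delta$ shows that $\lambda G_k(b)$ is the sum over $n\le k$ of $n$ times the integral over the $n$th facet, taken in the coordinates $T_2,\dots,T_k$. For $n=k$, this integral is $-G_k'(b)$.

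For $n<k$ the integral factorizes, as in the "chaining property" of Ref. [8]. Indeed, $S_n=0$ together with the neighboring constraints forces $T_n\le n-\frac12$ and $T_{n+1}\ge n+\frac12$, so the two groups of variables are ordered automatically.

- The variables $T_{n+i}-n$ obey the constraints that define $G_{k-n}(b)$.
- The first $n$ variables fill the ordered part of the permutohedron $\{\sum_{i\in A}T_i\ge|A|^2/2\text{ for all }A,\ \sum_{i\le n}T_i=n^2/2\}$. The projection of this polytope on $n-1$ coordinates has volume $n^{n-2}$ [11].

The facet integral is therefore $(\lambda e^{-\lambda})^nn^{n-2}G_{k-n}(b)/n!$, and
$$G_k+\frac k\lambda G_k'=\sum_{n=1}^{k-1}\beta_nG_{k-n},\qquad \beta_n=\frac{(\lambda n)^{n-1}e^{-\lambda n}}{n!}. \tag{10}$$

The constants of integration are fixed at $b=\infty$. Write $S_k+k^2/2=kT_1+\sum_{i<k}i\tau_i$, where the $\tau_i$ are the exponential gaps after $T_1$ in reverse order. For given gaps and large $b$, only the constraint $S_k>b$ restricts $T_1$. By dominated convergence,
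$$\lim_{b\to\infty}e^{\lambda b/k}G_k(b)=e^{-\lambda k/2}\prod_{i=1}^{k-1}\Big(1-\frac ik\Big)^{-1}=\frac{k^k}{k!}e^{-\lambda k/2}. \tag{11}$$

The standard Lambert series [12] give $B=\sum\beta_nz^n$, $z=Be^{\lambda(1-B)}$ and $\sum\beta_nz^n/n=B-\lambda B^2/2$. The function $w$ in Eq. (9) is thus
$$w=z\exp\Big(-\frac\lambda2-\sum_{n\ge1}\frac{\beta_nz^n}n\Big). \tag{12}$$
Hence $zw'=(1-B)w$. Writing $[z^k]$ for the coefficient of $z^k$, this gives $(1-k/j)[z^k]w^j=[z^k]Bw^j$. It follows that
$$\sum_{j=1}^k\frac{j^j}{j!}\,e^{-\lambda b/j}\,[z^k]w^j \tag{13}$$
satisfies both Eqs. (10) and (11). By induction on $k$, it equals $G_k(b)$. Setting $b=0$ and using $\sum_{j\ge0}j^jw^j/j!=1/(1+W(-w))$ proves Eq. (9).

### 3.2. Poisson thresholds

Let the thresholds now form a Poisson process of rate $\lambda\ne1$ on the whole line, and put $\epsilon=|1-\lambda|$. Label them so that $Y(0)=y$, an integer with the sign of $1-\lambda$, and define $E$ by Eq. (5). Let $\mathcal N$ be the number of $k$-minima at positive positions. We show that, in total variation,
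$$d_{TV}(\mathcal N,P_{k,\lambda})\le C\epsilon^{-1}e^{-c\epsilon|y|}, \tag{14}$$
uniformly in $k$ and for $\lambda$ in a compact subset of $(0,\infty)$.

*Renewal structure.* Start from a zero of $Y$ at the origin. Let $r_q$ be the probability that it is right-stable and that exactly $q-1$ $k$-minima lie in $(k,\infty)$.

Suppose that the first of these is at $n$. Apart from the right-stability of $n$, this requires that $Y(n)=0$, that $0$ be right-stable, that $n$ be left-stable, and that no $k$-minimum lie in $(k,n-k)$. These conditions involve only the $n$ points in $(0,n)$. Their probability is $V_{n,k}(\lambda e^{-\lambda})^n$, where the volume $V_{n,k}$ does not depend on $\lambda$. The points beyond $n$ are independent of them, so
$$r_{q+1}=fr_q,\qquad f=\sum_{n>k}V_{n,k}(\lambda e^{-\lambda})^n .$$
Since $Y$ has finitely many zeros, $\sum_qr_q=g_k$ and $f<1$.

Cutting in the same way at the first positive $k$-minimum shows that $\Pr(\mathcal N=q)$ is proportional to $r_q$ for $q\ge1$. Conditionally on $\mathcal N\ge1$, the law is therefore exactly geometric. Its mean $1/(1-f)$ is independent of $y$ and is *the same for $\lambda$ and $\lambda^*$*.

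*The mean.* Let $X_n=\#\{i:T_i\le n\}-n$, and let $L(r)$ be the number of visits of this walk to $r$. Reading the thresholds leftwards from each candidate position gives
$$\overline{\mathcal N}=g_k\,\overline{\mathbf 1_{D_k}L(-y)}. \tag{15}$$
The Green function $U(r)=\overline{L(r)}$ satisfies
$$U(r)\le U(0)=\sum_{n\ge0}\frac{n^n}{n!}(\lambda e^{-\lambda})^n=\frac1{1-\lambda^*}\le\frac C\epsilon,$$
and the Markov property gives $\overline{L(r)^2}\le2U(0)^2$.

*The case $\lambda<1$.* Here $E$ tends to $+\infty$ at both ends, so it has a global minimum. By the exponential martingale bound, $Y$ has a zero at a negative position with probability at most $e^{-c\epsilon y}$. Hence $\Pr(\mathcal N=0)\le e^{-c\epsilon y}$.

The walk $X$ drifts downwards without skipping any level, so $U(r)=1/(1-\lambda)$ for $r\le0$. Let $y\to\infty$ at fixed $k$ and $\lambda$ in Eq. (15), using the Markov property at time $\lceil T_k\rceil$. We get $\overline{\mathcal N}\to g_k^2/(1-\lambda)$. This identifies $1/(1-f)$ with $a$ and proves Eq. (14).

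*The case $\lambda>1$.* We already know that $1/(1-f)=a\ge1$. Since $\Pr(\mathcal N\ge1)=\overline{\mathcal N}/a$, it suffices to show that $\overline{\mathcal N}=\bar q+O(\epsilon^{-1}e^{-c\epsilon r})$, where $r=-y$.

Summing the generating functions of the $X_n$ gives
$$U(r)=\frac1{2\pi i}\oint\frac{s^{-r}\,ds}{s-e^{\lambda(s-1)}},$$
on a circle of radius between $\lambda^*/\lambda$ and $1$. As is standard for a probability generating function, these two numbers are the only zeros of the denominator in the closed unit disc. They merge into a double zero at $\lambda=1$. By continuity of zeros and compactness, there is no other zero in some fixed larger disc. Moving the contour past $s=1$ gives $U(r)=1/\epsilon+O(e^{-cr})$, uniformly in $\lambda$.

Put $n_0=\lfloor r/2\epsilon\rfloor$ and suppose first that $k\le n_0/2$. Chernoff bounds show that $T_k\le n_0$ and $\max_{n\le n_0}X_n\le3r/4$, except with probability $Ce^{-c\epsilon r}$. The required estimate follows from Eq. (15), by the Markov property at $n_0$ and the Cauchy–Schwarz inequality on the exceptional event.

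If $k>n_0/2$, a Chernoff bound with parameter $c\epsilon/k$ gives $g_k\le\Pr(S_k>0)\le Ce^{-c\epsilon^2k}$. Both $\overline{\mathcal N}$ and $\bar q$ are then within the allowed error. This completes the proof of Eq. (14).

### 3.3. The finite sample

From now on, constants depend only on $J$, $K$ and $\theta$. We write $\asymp$ for equality up to positive constant factors and $\lesssim$ for inequality up to a power of $\ln N$. The abbreviation "w.h.p." means with probability tending uniformly to $1$.

*The random shift.* The $t_i/N$ are Gaussian with mean $x_c=(1-H/J)/2$ and standard deviation $\sigma=\Delta/2J$. Let $F$ be their distribution function and $\psi(x)=F(x)-x$. On bounded intervals,
$$|\psi'(x)|\asymp|\eta-(x-x_c)^2|,\qquad|\psi''(x)|\asymp|x-x_c|,\qquad\eta=2\sigma^2\ln(\Delta_c/\Delta). \tag{16}$$
Put $x_\pm=x_c\pm\sqrt{\max(\eta,0)}$, and let $x_*$ be the one of these points at which $|\psi|$ is smaller.

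The number of thresholds below $Nx_*$ is binomial with variance $N(1-m_s^2)/4$. Couple it monotonically with $Z$ and set $\zeta=(\tilde H-H)/2J$. The Berry–Esseen bound gives $Y(Nx_*)=N[\psi(x_*)+\zeta]+O(\ln N)$ whenever $Z^2\le\ln\ln N$. Now apply Bernstein's inequality with a union bound on a grid of mesh $1/N$, and use the bounded density of $Z$. We find that w.h.p., for all $x$ in a fixed bounded interval,
$$\Big|\frac{Y(Nx)}N-\psi(x)-\zeta\Big|\lesssim\sqrt{\frac{|x-x_*|}N}+\frac1N,\qquad|\zeta|\lesssim N^{-1/2}\lesssim|\psi(x_\pm)+\zeta|. \tag{17}$$
The zeros of $\psi+\zeta$ are $x_j=(1+m_j)/2+\zeta$, and $F'(x_j)=\lambda_j$.

*Location of the states.* For a point $x$, let $x^\sharp$ be the nearer of $x_\pm$, and put
$$d=|x-x^\sharp|,\qquad\delta=|x-x_*|,\qquad\epsilon=|\psi'(x)|.$$
Equations (16) and (17) imply two facts.

(a) One has $\epsilon\ge cd^2$. Within distance $d$ of $x$, $|\psi''|\le C\epsilon/d$, and hence $|\psi'|\le C\epsilon$.

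(b) If $x^\sharp\ne x_*$, then $\epsilon\asymp d\delta$ and
$$(x_+-x_-)^3\asymp|\psi(x_+)-\psi(x_-)|\le2|\psi(x^\sharp)|\lesssim|\psi(x^\sharp)+\zeta|.$$

Suppose that $x$ is one of the $x_j$, or that $|Y(Nx)|\le1$. By Eq. (17) and the weighted arithmetic–geometric mean inequality,
$$|\psi(x)+\zeta|\lesssim\sqrt{\delta/N}+1/N\le2N^{-1/12}(\delta^3+N^{-1/2}).$$
On the other hand, (a), (b) and Eq. (17) give
$$\delta^3+N^{-1/2}\lesssim d^3+|\psi(x^\sharp)+\zeta|\lesssim\epsilon d+|\psi(x)+\zeta|.$$
The last term can be absorbed in the left side, so $\epsilon d\gtrsim\delta^3+N^{-1/2}$. Using (a) and (b) again, we obtain
$$\delta\lesssim d,\qquad\epsilon\gtrsim N^{-1/3},\qquad\Lambda:=Nd\epsilon^2\gtrsim N^{1/6}. \tag{18}$$
In particular $|\psi(x)+\zeta|\lesssim\epsilon d\Lambda^{-1/2}$. By (a), some $x_j$ then lies at a distance $\lesssim d\Lambda^{-1/2}$ from $x$.

Attach an index $j$ to quantities evaluated at $x_j$. Let the *window* $I_j$ be centered at $Nx_j$ with half-width $n_j=Nd_j\Lambda_j^{-2/5}$, its ends being rounded to integers. We have shown that $|Y|>1$ outside *cores* of length $o(n_j)$ around the points $Nx_j$. All $k$-minima lie in the cores, which proves (i), and $E$ is monotone on each interval outside them.

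When there are three zeros, $\epsilon_j\le Cd_j$ and so $d_j\gtrsim N^{-1/4}\gg|\zeta|$. The states in core $j$ thus have $m_j$ as their nearest solution.

By Eq. (17) and (a), throughout $I_j$,
$$Y(t)=(\lambda_j-1)(t-Nx_j)+o(\epsilon_jn_j). \tag{19}$$
Inverting the counting function and summing Eq. (5) gives, for $|P-Nx_j|\le cn_j$,
$$E(P)=\text{const}+\frac{1-\lambda_j}{2\lambda_j}(P-Nx_j)^2+o(\epsilon_jn_j^2). \tag{20}$$

*Coupling with Poisson thresholds.* Consider the intervals running from the left end of $I_j$ to $N(x_j+d_j/2)$. They are disjoint, since consecutive zeros are separated by $x_-$ or $x_+$, and they avoid $Nx_*$. Condition on $Z$ and on the values of $Y$ at their ends. The intervals then contain independent samples with densities proportional to $F'(t/N)$.

We use two standard bounds in total variation [13]. A binomial law with success probability $p$ is within $p$ of the Poisson law with the same mean. Two Poisson processes with intensities $\rho_1,\rho_2$ are within $[\int(\sqrt{\rho_1}-\sqrt{\rho_2})^2]^{1/2}$ of each other.

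The first bound replaces the thresholds in $I_j$ by a Poisson process, at a cost $O(\Lambda_j^{-2/5})$. By Eq. (17) and (a), its intensity $\rho$ satisfies
$$\int_{I_j}\big(\sqrt\rho-\sqrt{\lambda_j}\big)^2\lesssim n_j\Big[\Big(\frac{\epsilon_jn_j}{Nd_j}\Big)^2+\frac1{Nd_j}\Big]=\Lambda_j^{-1/5}+\Lambda_j^{-2/5}.$$
Hence, w.h.p., $Y$ coincides on the windows with independent copies of the process of Section 3.2. These have rates $\lambda_j$ and start at the left ends from heights $y_j\sim(1-\lambda_j)n_j$.

Since $\epsilon_j|y_j|\sim\Lambda_j^{3/5}\gtrsim N^{1/10}$, the error in Eq. (14) tends to zero. The counts in these copies can therefore be coupled to equal $Q_j$ w.h.p. By the exponential martingale bound, each copy also satisfies $|Y|>1$ outside its window w.h.p.

It remains to check that the sample and its Poisson copy have the same $k$-minima in core $j$, even when $k$ exceeds the size of the window.

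If $\lambda_j>1$, this follows from Eq. (20). Either the range $[P-k,P+k]$ stays in the region where Eq. (20) holds, or it contains a point lower than $P$ in both landscapes.

If $\lambda_j<1$, the Poisson landscape increases monotonically away from the core, so points outside that region add no constraint. The same is true of the sample when there is only one zero. This proves the theorem in that case.

*Two wells.* Suppose that $x_1<x_2<x_3$ and, by symmetry, that $x_1$ is the minimum of higher energy. Put $\alpha=x_2-x_1$ and $\alpha'=x_3-x_2$. In the variable $x$, the energy (3) at the field $\tilde H$ is $4J\hat e(x)$, where on $[x_1,x_3]$
$$\hat e'(x)=F^{-1}(x-\zeta)-x\asymp-[\psi(x)+\zeta]\asymp(x-x_1)(x-x_2)(x-x_3). \tag{21}$$
To justify the last comparison, note that the ratio is a third divided difference of $-F$. It extends continuously to coinciding zeros. It never vanishes, because $\psi+\zeta$ has at most three zeros counted with multiplicity. Compactness then bounds it away from $0$ and $\infty$.

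Integrating Eq. (21) gives $\alpha\le C\alpha'$ and $R\asymp N\alpha$. We also have $\epsilon_1\asymp\alpha\alpha'$, $\epsilon_3\asymp\alpha'^2$, $d_1,d_2\le\alpha$ and $d_3\le\alpha'$. All three windows have size $o(R)$. This is immediate for the first two, and for the third
$$n_3/R\le CN^{-2/5}/(\alpha\alpha')\lesssim N^{-1/15}.$$

Now restrict $x\in[x_1,x_3]$ to a distance $O(\alpha)$ from $x_1$. There $|x-x_*|\lesssim\alpha$, so Eq. (17) locates $t_{(P)}/N$, for $P=Nx$, at $F^{-1}(x-\zeta)$ with an error $\lesssim\sqrt{\alpha/N}\le C\alpha^2\alpha'\Lambda_1^{-1/2}$. Summing Eq. (5),
$$E(Nx)/N^2=\text{const}+\hat e(x)+o(\alpha^3\alpha'). \tag{22}$$
By Eq. (20), the variation of $E/N^2$ across a core in this region is also $o(\alpha^3\alpha')$. In contrast, Eq. (21) shows that $\hat e$ changes by at least $c\alpha^3\alpha'$ on any monotone stretch of length $\theta R/4N$ in the region. Put $x^\dagger=x_1+R/N$, so that $\hat e(x^\dagger)=\hat e(x_1)\ge\hat e(x_3)$.

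Let $k\le(1-\theta)R$. From core 1 one cannot move beyond $Nx^\dagger-\theta R/2$. From core 3 one cannot move below $Nx_1+\theta R/2$, and one reaches core 2 only if $\alpha'\asymp\alpha$. In either case, by Eq. (22), every accessible point in or beyond core 2 is higher than the starting point. The other accessible points outside the starting core lie on monotone stretches. There is thus no additional constraint, and (ii) follows.

Let $k\ge(1+\theta)R$. Core 2 contains no $k$-minimum. Each other core contains at most one, because two $k$-minima are more than $k$ apart. If $Nx^\dagger+\theta R/2\ge Nx_3$, cores 1 and 3 are within distance $k$, so together they contain at most one. Otherwise, Eq. (22) shows that the accessible point $Nx^\dagger+\theta R/2$ is lower than all of core 1. Since the ground state is always $k$-stable, (iii) follows.

Finally, $R\ge N\alpha$, and $|\psi+\zeta|\le C\alpha^2$ at the point $x_-\in(x_1,x_2)$. The bounded density of $Z$ therefore gives $\Pr\{k>(1-\theta)R\}\le Ck^2N^{-3/2}$. This completes the proof of the theorem. ∎

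### 3.4. The intermediate branch and the singular points

To analyze Eq. (9), put $u=1-B$ and $\ell=-1-\ln w$. Then
$$-\ln z=-\ln(1-u)-\lambda u,\qquad\ell=-\ln(1-u)-u-\frac{\lambda u^2}2=\frac{(1-\lambda)u^2}2+\frac{u^3}3+\dots \tag{23}$$
The generating function $\mathcal G(z)=\sum g_kz^k$ behaves as $(2\ell)^{-1/2}$ when $\ell\to0$. For $\lambda<1$, letting $z\to1$ gives $g_k\to\sqrt{1-\lambda}$, which is equivalent to Vysotsky's formula [8]. Hence $a\to1$ as $k\to\infty$.

*Intermediate branch.* For $\lambda>1$, $\ell$ has a unique zero $u_c$ in $(0,1)$, and $u_c>1-1/\lambda$. The corresponding point
$$z_c=e^{I},\qquad I=(\lambda-1)u_c-\lambda u_c^2/2,$$
thus lies inside the disc of convergence of $B$. By Pringsheim's theorem it is the radius of convergence of $\mathcal G$. Since $zw'/w=u$, we have $\mathcal G\sim[2u_c(1-z/z_c)]^{-1/2}$ near $z_c$.

There is no other singularity on the circle $|z|=z_c$. Indeed, Eq. (12) gives $|w|>1/e$ on the rest of the circle. The function $T=1-1/\mathcal G$ solves $Te^{-T}=w$, and it can be continued analytically, with $T\ne1$, as long as $w\ne0,1/e$. Singularity analysis [14] now gives $g_k\sim e^{-kI}/\sqrt{2\pi u_ck}$.

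The probability $\bar q/a$ that the intermediate branch carries a $k$-stable state in the thermodynamic limit is therefore positive for every $k$, and
$$\frac{\bar q}a\sim\frac{e^{-2kI}}{2\pi u_c(\lambda-1)\,k}\qquad(k\to\infty). \tag{24}$$

*Scaling near $\lambda=1$.* Let $k\to\infty$ with $(1-\lambda)\sqrt k\to\xi\in\mathbb R$. Take $z=e^{-s/k}$ with $s>0$, and put $\Omega=\sqrt{\xi^2+2s}$. Equation (23) gives $u\sqrt k\to\Omega-\xi$, and hence
$$k^{-3/4}\mathcal G(e^{-s/k})\to\frac{\sqrt3}{(\Omega-\xi)\sqrt{2\Omega+\xi}}=\sqrt{\frac3{2\pi}}\int_0^\infty dy\,e^{-(\Omega-\xi)y}\int_0^y\frac{e^{-3\xi v/2}}{\sqrt v}\,dv .$$
The factor $e^{-\Omega y}$ is the Laplace transform in $t$ of $y(2\pi t^3)^{-1/2}e^{-y^2/2t-\xi^2t/2}$. Since $g_n$ is monotone in $n$, the continuity theorem for Laplace transforms gives pointwise convergence at $t=1$:
$$k^{1/4}g_k(\lambda)\to\gamma(\xi)=\frac{\sqrt3}{2\pi}\int_0^\infty dy\;y\,e^{-(y-\xi)^2/2}\int_0^y\frac{e^{-3\xi v/2}}{\sqrt v}\,dv. \tag{25}$$
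One has $\gamma(0)=2^{1/4}\sqrt3\,\Gamma(5/4)/\pi$. As $\xi\to+\infty$, $\gamma(\xi)^2/\xi\to1$ and $\gamma(-\xi)\to0$.

*Spinodal point.* With $v=(\tilde H+Jm)/\Delta$, Eq. (2) becomes
$$\tilde H=\Delta v-J\operatorname{erf}(v/\sqrt2),\qquad\lambda=(\Delta_c/\Delta)e^{-v^2/2}. \tag{26}$$
Take $\Delta<\Delta_c$ and $H=H_s$, and let $\mathcal N_k$ count the $k$-stable states near $m=-m_s$. If $Z>0$, which happens in half of the samples, there are none. If $Z<0$, expanding Eq. (26) about $v=-v_s$ gives two solutions with
$$1-\lambda\sim\pm\mu N^{-1/4},\qquad\mu^2=\frac{2v_sJ\sqrt{1-m_s^2}}{\Delta}\,|Z| .$$
The energy is locally cubic, so that $R\sim(3\Delta\mu/2Jv_s)N^{3/4}$. The theorem and Eq. (25) give the following limits in distribution, for given $Z<0$.

- If $k=o(\sqrt N)$, including fixed $k$, then $\mathcal N_k/[g_k(1)^2N^{1/4}]\to(\mathcal E_1+\mathcal E_2)/\mu$. Here $\mathcal E_1,\mathcal E_2$ are independent exponential variables of mean $1$.
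- If $k\sim\kappa\sqrt N$, then $\mathcal N_k\to Q+\chi Q'$. The three variables are independent, $Q$ and $Q'$ are geometric on $\{1,2,\dots\}$, and $\chi\in\{0,1\}$, with
$$\overline Q=\overline{Q'}=\frac{\gamma(\xi)^2}\xi,\qquad\Pr(\chi=1)=\frac{\gamma(-\xi)^2}{\gamma(\xi)^2},\qquad\xi=\mu\sqrt\kappa. \tag{27}$$
- If $\sqrt N\ll k\ll N^{3/4}$, then $\mathcal N_k\to1$.
- If $k\sim\kappa N^{3/4}$, this last state survives when $\kappa<3\Delta\mu/2Jv_s$ and disappears when $\kappa$ is larger.

*Critical point.* At $\Delta=\Delta_c$ and $H=0$, Eq. (26) has one solution, with
$$1-\lambda\sim\mu_cN^{-1/3},\qquad\mu_c=(9\pi Z^2/4)^{1/3}.$$
For $k=o(N^{2/3})$, the total number $\mathcal N_k$ of $k$-stable states obeys
$$\frac{\mathcal N_k}{g_k(1)^2N^{1/3}}\to\frac{\mathcal E_1}{\mu_c}. \tag{28}$$
For $k\sim\kappa N^{2/3}$ the limit, given $Z$, is geometric with mean $\gamma(\xi)^2/\xi$, where $\xi=\mu_c\sqrt\kappa$. For $k\gg N^{2/3}$ only the ground state remains.

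## 4. Conclusion

The number of $k$-stable states in the Gaussian mean-field RFIM is described by the law (7), evaluated at the randomly shifted field (8), with the explicit coefficients (9). This extends the $k=1$ distribution of Ref. [3] to the whole hierarchy and to the singular points. It also shows that the branches contribute independently once the shift is given.

The states on the intermediate branch resist moves of any fixed size with positive probability, although this probability falls exponentially with $k$. At a regular point, moves of size $\sqrt N$ leave one state on each outer branch and none on the intermediate one. At a spinodal, $\sqrt N$ is precisely the crossover scale, and at the critical point it is replaced by $N^{2/3}$.

Our statements concern distributions and do not assert convergence of moments. They also leave unresolved the window $k/R\to1$, in which the last metastable state disappears.

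## 5. References

[1] Newman C M and Stein D L, 1999 *Phys. Rev. E* **60**, 5244

[2] Sethna J P, Dahmen K A, Kartha S, Krumhansl J A, Roberts B W and Shore J D, 1993 *Phys. Rev. Lett.* **70**, 3347

[3] Rosinberg M L, Tarjus G and Pérez-Reche F J, 2008 *Stable, metastable and unstable states in the mean-field RFIM at $T=0$*, arXiv:0807.3019

[4] Rosinberg M L, Tarjus G and Pérez-Reche F J, arXiv:0809.3774; Rosinberg M L and Munakata T, arXiv:0901.4852

[5] Nair V N, Shepp L A and Klass M J, 1986 *Ann. Probab.* **14**, 877

[6] Amaro de Matos J M G and Perez J F, 1991 *J. Stat. Phys.* **62**, 587

[7] Sinai Ya G, 1992 *Theor. Math. Phys.* **90**, 219

[8] Vysotsky V, *The area of exponential random walk and partial sums of uniform order statistics*, arXiv:math/0612490

[9] Vysotsky V, *Positivity of integrated random walks*, arXiv:1107.4943

[10] McKean H P, 1963 *J. Math. Kyoto Univ.* **2**, 227; Burkhardt T W, arXiv:0807.1671

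[11] Postnikov A, 2009 *Int. Math. Res. Not.* **2009**, 1026

[12] Corless R M, Gonnet G H, Hare D E G, Jeffrey D J and Knuth D E, 1996 *Adv. Comput. Math.* **5**, 329

[13] Barbour A D and Hall P, 1984 *Math. Proc. Camb. Phil. Soc.* **95**, 473; Reiss R-D, 1993 *A Course on Point Processes*, Springer

[14] Flajolet P and Sedgewick R, 2009 *Analytic Combinatorics*, Cambridge University Press, Ch. VI
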